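\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{cite}
\usepackage[small,bf]{caption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pn}[1]{[\![#1]\!]}
\DeclareMathOperator{\prox}{prox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{Analysis of Variance Reduction Without Replacement\\ Using Quadratic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variance-reduced methods for finite sums are analyzed under independent sampling, but they are often run in passes over freshly shuffled data. For this sampling scheme, the known worst-case bounds are no better than those of full gradient methods. We close this gap. For $n$ smooth convex losses with condition number $\kappa$, we prove that SAGA, Finito, SVRG, and SDCA keep their $O((n+\kappa)\log(1/\epsilon))$ complexity under random reshuffling. We also prove that an accelerated version of SVRG attains $O((n+\sqrt{n\kappa})\log(1/\epsilon))$, which is optimal for ill-conditioned problems. The proofs view a reshuffled method as a biased stochastic gradient method. We bound the bias by quadratic constraints that hold over a whole pass, and absorb it using a small linear matrix inequality (LMI).
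\end{abstract}

\section{Introduction}

Many training problems in machine learning have the finite-sum form
\begin{align}\label{eq:opt}
\min_{x\in\R^p}\; g(x)=\frac1n\sum_{i=1}^n f_i(x).
\end{align}
Suppose each $f_i$ is convex and $L$-smooth, $g$ is $m$-strongly convex, and $\kappa=L/m$. Gradient descent reaches accuracy $\epsilon$ with $O(n\kappa\log(1/\epsilon))$ evaluations of individual gradients. Variance-reduced methods such as SAGA~\cite{saga}, Finito~\cite{finito,miso}, SVRG~\cite{svrg}, and SDCA~\cite{sdca} replace the product $n\kappa$ by the sum $n+\kappa$, and acceleration improves this to $n+\sqrt{n\kappa}$~\cite{katyusha,mig}. For example, SAGA stores vectors $y_1,\dots,y_n$ with mean $\bar y$ and iterates
\begin{align}\label{eq:saga}
x_{t+1}=x_t-\alpha\bigl(\nabla f_{i_t}(x_t)-y_{i_t}+\bar y\bigr),
\qquad y_{i_t}\leftarrow\nabla f_{i_t}(x_t).
\end{align}
These guarantees assume that the indices $i_t$ are independent and identically distributed (IID).

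In this paper we study \emph{random reshuffling}. The iterations are grouped into passes of length $n$, and in each pass $(i_0,\dots,i_{n-1})$ is a new uniformly random permutation of $\{1,\dots,n\}$. The papers that introduced the analyses of SDCA and Finito already tested this scheme, found that it works well, and noted that their proofs do not cover it~\cite{sdca,finito}. Shamir~\cite{shamir} analyzed SVRG without replacement for least squares with $\kappa$ small relative to $n$, and left general losses open.

For general losses, linear convergence is known, but with much worse factors in front of $\log(1/\epsilon)$. The factor is $n\kappa^2$ for SAGA~\cite{ying}. It is $n\kappa^{3/2}$ for SVRG, or $n\kappa$ when $n$ is large~\cite{malinovsky}. It is $n\kappa$ for variants of Finito and SVRG~\cite{diag,huang,medyakov}. To our knowledge, no bound over this problem class improves on the order of gradient descent for these methods, or on the order $n\sqrt\kappa$ of Nesterov's method for any reshuffled method. It has thus remained open whether the benefit of variance reduction survives reshuffling.

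\paragraph{Main contribution.}
We show that it does. Under random reshuffling:
\begin{enumerate}
\item SAGA, Finito, and SVRG converge with a stepsize of order $1/L$ and have complexity $O((n+\kappa)\log(1/\epsilon))$. Their IID rate without strong convexity is also preserved (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\item SDCA with exact coordinate maximization has the same complexity (Theorem~\ref{thm:sdca}).
\item An accelerated proximal SVRG method has complexity $O((n+\sqrt{n\kappa})\log(1/\epsilon))$ (Theorem~\ref{thm:acc}).
\end{enumerate}
We impose no relation between $n$ and $\kappa$. The losses need not be quadratic, have bounded gradients, or share a minimizer.

Our starting point is the analysis of biased stochastic gradient descent (SGD) by Hu, Seiler, and Lessard~\cite{hsl}. They do not model how the bias arises. They bound it by a quadratic constraint with a relative level $\delta$, add constraints that hold in expectation, and combine all of these through multipliers in a small LMI. That approach extends~\cite{lrp}, and related LMIs cover SAGA, Finito, and SDCA under IID sampling~\cite{hsr}. The rate bounds of~\cite{hsl} cannot be applied directly here. For smooth convex losses they need $\delta<\sqrt{m/(2L)}$, while the bias caused by reshuffling can be comparable to the gradient. We therefore impose the constraints over a whole pass, and we measure the bias against the velocity of a filtered trajectory. In these terms the relative level is $\delta=1/\sqrt2$, and the LMI is feasible for all $\delta<1$, whatever the value of $\kappa$.

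Two other tools are borrowed. The first is to compare runs whose permutations differ by a transposition. This coupling was used for SGD without replacement in~\cite{nagaraj,sherman}, and it is a form of algorithmic stability~\cite{hardt,lei}. Stepsizes of order $1/L$ for SGD without replacement and without variance reduction are treated in~\cite{attia,liu}. The second tool is to apply convexity between an iterate and an average of past iterates, which is a Zames--Falb multiplier~\cite{zf,lrp}.

Section~\ref{sec:framework} states the main theorem and derives the quadratic constraints and the LMI. Section~\ref{sec:explicit} gives rate bounds with explicit constants for SDCA and the accelerated method. Section~\ref{sec:further} compares the results with the IID theory and lists their limitations. The appendix completes the proof of the main theorem.

\subsection{Notation}

Passes are indexed by $k=0,1,\dots$, and $x^k$ is the iterate at the start of pass $k$. Inside a fixed pass we write $x_0,\dots,x_n$, so $x_0=x^k$ and $x_n=x^{k+1}$. For random vectors $a_0,\dots,a_{n-1}$ in that pass, we use the norm
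\[
\pn{a}=\Bigl(\frac1n\sum_{t=0}^{n-1}\ee\norm{a_t}^2\Bigr)^{1/2}.
\]
A quantity is \emph{predetermined} if it depends only on the permutations of earlier passes. For any quantity $a$, we write $a^{st}$ for the value it takes when the entries $i_s$ and $i_t$ of the current permutation are exchanged. Given the earlier passes, $a^{st}$ and $a$ have the same law. The letter $C$ denotes an absolute constant that may change between occurrences.

\subsection{Assumptions}

Each $f_i:\R^p\to\R$ is convex with an $L$-Lipschitz gradient. The objective is $F=g$ in Section~\ref{sec:framework}. In Section~\ref{sec:explicit} it is $F=g+h$, with $h$ proper, closed, and convex. We fix a minimizer $x_\star$ of $F$ and set $F_\star=F(x_\star)$. Linear rates use only the following consequence of $m$-strong convexity:
\begin{align}\label{eq:qg}
F(x)-F_\star\ge\tfrac m2\norm{x-x_\star}^2\qquad\text{for all }x.
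\end{align}
We use the standard inequalities for a convex $L$-smooth function $f$~\cite[Theorem~2.1.5]{nesterov}:
\begin{align}\label{eq:smooth}
\tfrac1{2L}\norm{\nabla f(x')-\nabla f(x)}^2\le f(x')-f(x)-\ip{\nabla f(x)}{x'-x}\le\tfrac L2\norm{x'-x}^2 .
\end{align}
They imply that $x\mapsto x-\alpha\nabla f(x)$ is nonexpansive for $0\le\alpha\le2/L$, and that $\norm{\nabla f}^2\le2Lf$ if $f\ge0$.

\section{Analysis framework}\label{sec:framework}

\subsection{A common form for SAGA, Finito, and SVRG}

Let $T=n\alpha$. SAGA is given by~\eqref{eq:saga}, and $\bar y_t$ denotes the mean of its table before step $t$. Finito stores vectors $w_1,\dots,w_n$ and iterates
\[
x_t=\frac1n\sum_{i=1}^n w_i,\qquad w_{i_t}\leftarrow x_t-T\nabla f_{i_t}(x_t).
\]
SVRG iterates
\[
x_{t+1}=x_t-\alpha\bigl(\nabla f_{i_t}(x_t)-\nabla f_{i_t}(\tilde x)+\nabla g(\tilde x)\bigr).
\]
Its snapshot $\tilde x$ is the mean of $x_0,\dots,x_{n-1}$ from the previous pass, and $\tilde x=x^0$ in the first pass.

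Each index is visited once per pass. The table entry read at step $t$ therefore still has the value it had when the pass began. It follows that all three methods take the form
\begin{align}\label{eq:form}
x_{t+1}=x_t-\alpha u_t+\tfrac1n b_t,\qquad
u_t=\nabla f_{i_t}(x_t)-c_{i_t},\qquad b_t=d_t-d_0,
\end{align}
with $c_i$ and $d_t$ as in Table~\ref{tab:cases}. The vectors $c_i$ are predetermined and sum to zero.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|c|l}\hline
Case & $c_i$ & $d_t$ & $\chi$ & $\sigma_k^2$\\\hline
I (SAGA) & $y_i-\bar y_0$ & $-T\bar y_t$ & $1$ & $\frac1n\sum_i\ee\norm{y_i-\nabla f_i(x_\star)}^2$\\
II (Finito) & $(x_0-w_i)/T$ & $x_t$ & $0$ & $\frac1n\sum_i\ee\norm{c_i-\nabla f_i(x_\star)}^2$\\
III (SVRG) & $\nabla f_i(\tilde x)-\nabla g(\tilde x)$ & $0$ & $0$ & $\frac1n\sum_i\ee\norm{c_i-\nabla f_i(x_\star)}^2$\\\hline
\end{tabular}
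\caption{The three methods in the form~\eqref{eq:form}. The entries $y_i$ and $w_i$ are those at the start of pass $k$.}
\label{tab:cases}
\end{table}

In Cases I and II, direct substitution gives
\begin{align}\label{eq:d}
d_{t+1}-d_t=x_{t+1}-x_t-\tfrac\chi n d_t .
\end{align}
The iteration~\eqref{eq:form} is biased in two ways. There is a \emph{sampling bias}, because $i_t$ is not independent of $x_t$. In Cases I and II there is also a \emph{memory bias} $b_t$, because the mean of the table moves during the pass while the unread entries do not. The memory bias is present even when all the $f_i$ are equal.

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $\eta\in(0,1)$ and $C$ with the following property. Run SAGA, Finito, or SVRG with random reshuffling, any initial table, and a stepsize $0<\alpha\le\eta/L$. Let $G_k=\frac1n\sum_{t=0}^{n-1}\ee[g(x_t)-g(x_\star)]$ be the mean error in pass $k$, and let
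\[
\mathcal E_0=\norm{x^0-x_\star}^2+n\alpha\bigl(g(x^0)-g(x_\star)\bigr)+n\alpha^2\sigma_0^2+\chi\norm{d^0}^2,
\]
where $d^0$ is the initial value of $d_t$. Then
\begin{align}\label{eq:sublinear}
n\alpha\sum_{k\ge0}G_k\le C\mathcal E_0 .
\end{align}
If \eqref{eq:qg} also holds, then for all $k\ge 0$,
\begin{align}\label{eq:linear}
\ee\norm{x^k-x_\star}^2\le C\bigl(1-\eta\min\{1,n\alpha m\}\bigr)^k\,\mathcal E_0 .
\end{align}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:sampling} and~\ref{lem:memory} below give one quadratic constraint for each source of bias. The LMI~\eqref{eq:lmi} turns them into a dissipation inequality over one pass. Appendix~\ref{app:main} gives the complete argument.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\alpha=\eta/L$.
\begin{enumerate}
\item Under~\eqref{eq:qg}, for $\epsilon\le\mathcal E_0/2$, each method reaches $\ee\norm{x^k-x_\star}^2\le\epsilon$ with $O((n+\kappa)\log(\mathcal E_0/\epsilon))$ individual gradients.
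\item Initialize so that $c_i=\nabla f_i(x^0)-\nabla g(x^0)$, with $y_i=c_i$ for SAGA. Then, without~\eqref{eq:qg}, the mean $\bar x$ of the first $nK$ iterates satisfies
\[
\ee g(\bar x)-g(x_\star)\le C\,\frac{L\norm{x^0-x_\star}^2+n\,(g(x^0)-g(x_\star))}{nK}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
A pass costs at most $3n$ individual gradients, so Item 1 follows from~\eqref{eq:linear}. In Item 2 we have $\chi d^0=0$, and \eqref{eq:smooth} gives $\sigma_0^2\le2L(g(x^0)-g(x_\star))$. Now apply~\eqref{eq:sublinear} and the convexity of $g$.
\end{proof}

\subsection{A quadratic constraint for the sampling bias}

The following identity takes the place of unbiasedness throughout the paper.

\begin{lemma}\label{lem:exchange}
Let $\psi_1,\dots,\psi_n$ be predetermined functions with mean $\bar\psi$. Let $a$ be a vector determined by the current and earlier permutations. Then for every $0\le t<n$,
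\[
\ee\,\bar\psi(a)=\frac1n\sum_{s=0}^{n-1}\ee\,\psi_{i_t}(a^{st}).
\]
\end{lemma}
\begin{proof}
We have $n\bar\psi(a)=\sum_s\psi_{i_s}(a)$. Exchanging $i_s$ and $i_t$ preserves the law of the permutation, and it turns $\psi_{i_s}(a)$ into $\psi_{i_t}(a^{st})$.
\end{proof}

The increments of $x_t$ contain the sampling noise, so we also track a smoothed trajectory. It is used only in the analysis. For a parameter $r>0$, define
\begin{align}\label{eq:filter}
z_t=\frac{n z_{t-1}+r x_t}{n+r},\qquad
\xi_t=x_t-z_t,\qquad
v_t=n(z_{t+1}-z_t)=r\xi_{t+1}.
\end{align}
The filter starts from $z_{-1}=x^0$ and is never reset. Thus $z_{-1}$ and $z_0$ in one pass are $z_{n-1}$ and $z_n$ from the previous pass.

\begin{lemma}\label{lem:sampling}
Let $\alpha\le1/L$. For $0\le t<n$,
\begin{align}\label{eq:stab}
\frac1n\sum_{s=0}^{n-1}\ee\max_{0\le j\le t}\norm{x_j-x_j^{st}}^2\le256\,\alpha^2\pn{u}^2 .
\end{align}
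Moreover, for $a=x_\star$ and for $a=z_t$, with $C$ independent of $r$,
\begin{align}\label{eq:sqc}
\ee\ip{u_t}{x_t-a}\ge\ee[g(x_t)-g(a)]-C\alpha\bigl(\ee\norm{u_t}^2+\pn{u}^2\bigr).
\end{align}
\end{lemma}
\begin{proof}
Fix $s$ and let $M_j=\max_{0\le l\le j}\norm{x_l-x_l^{st}}$. If $s\ge t$, then $M_t=0$. If $s<t$, then $M_s=0$ and $M_{s+1}=\alpha\norm{u_s-u_s^{st}}$.

We claim that $\norm{d_j-d_j^{st}}\le2M_j$. This is clear in Cases II and III. In Case I, \eqref{eq:d} reads
\[
x_{j+1}-d_{j+1}=(1-\tfrac1n)(x_j-d_j)+\tfrac1nx_j .
\]
By induction, $x_j-d_j$ differs between the two runs by at most $M_j$, and the claim follows.

For $s<j<t$ the two runs use the same index. The gradient step is nonexpansive, so $M_{j+1}\le(1+2/n)M_j$. Hence $M_t\le8\alpha\norm{u_s-u_s^{st}}$. Since $u_s^{st}$ and $u_s$ have the same law, $\ee M_t^2\le256\alpha^2\ee\norm{u_s}^2$. Averaging over $s$ proves~\eqref{eq:stab}.

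Now take $\psi_i(x)=f_i(x)-\ip{c_i}{x}$, so that $\bar\psi=g$ and $u_t=\nabla\psi_{i_t}(x_t)$. The filter forms convex combinations, so $\norm{a-a^{st}}\le M_t$. We bound $\psi_{i_t}(x_t^{st})$ from above by smoothness and $\psi_{i_t}(a^{st})$ from below by convexity, both around $x_t$. This gives
\begin{align*}
\psi_{i_t}(x_t^{st})-\psi_{i_t}(a^{st})
&\le\ip{u_t}{x_t^{st}-a^{st}}+\tfrac L2M_t^2\\
&\le\ip{u_t}{x_t-a}+\alpha\norm{u_t}^2+\bigl(\tfrac1\alpha+\tfrac L2\bigr)M_t^2 .
\end{align*}
Take expectations, average over $s$, and apply Lemma~\ref{lem:exchange} and~\eqref{eq:stab}.
\end{proof}

After multiplication by $\alpha$ and summation over a pass, the error in~\eqref{eq:sqc} is of order $\alpha^2\sum_t\ee\norm{u_t}^2$. An IID analysis already contains a term of this order.

\subsection{An LMI condition for the memory bias}

Set $\phi_t=d_t-\xi_t$ in Cases I and II, and $\phi_t=0$ in Case III. In all cases,
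\begin{align}\label{eq:bsplit}
\pn{b}\le\pn{\phi-\phi_0}+\pn{\xi-\xi_0}.
\end{align}
The last term will be negligible for large $r$. The other term obeys a relative error bound.

\begin{lemma}\label{lem:memory}
In every pass,
\begin{align}\label{eq:iqc}
2\pn{\phi-\phi_0}^2+\chi\bigl(\pn{\phi}^2+\ee\norm{\phi_n}^2-\ee\norm{\phi_0}^2\bigr)\le\pn{v-\chi\xi}^2 .
\end{align}
\end{lemma}
\begin{proof}
Case III is trivial. Otherwise let $q_t=n(\phi_{t+1}-\phi_t)$. By~\eqref{eq:d} and~\eqref{eq:filter}, we have $q_t+\chi\phi_t=v_t-\chi\xi_t$. The Cauchy--Schwarz inequality gives $\ee\norm{\phi_t-\phi_0}^2\le\frac tn\pn{q}^2$, and therefore
\[
2\pn{\phi-\phi_0}^2\le(1-\tfrac1n)\pn{q}^2 .
\]
This proves the claim when $\chi=0$. When $\chi=1$, combine it with the average over $t$ of the identity
\[
\norm{q_t+\phi_t}^2=(1-\tfrac1n)\norm{q_t}^2+\norm{\phi_t}^2+n\bigl(\norm{\phi_{t+1}}^2-\norm{\phi_t}^2\bigr).\qedhere
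\]
\end{proof}

Write $Y=\pn{v}^2$ and $B=\pn{\phi-\phi_0}^2$. Up to terms that telescope or are small, \eqref{eq:iqc} says that $B\le\delta^2Y$ with $\delta^2=\frac12$. In the appendix we take the inner product of~\eqref{eq:form} with $\xi_t$ and obtain the dissipation $Y-\sqrt{BY}$. As in~\cite{hsl}, we add the error constraint with a multiplier $\nu\ge0$. The result $Y-\sqrt{BY}+\nu(B-\delta^2Y)$ is positive definite in $(\sqrt Y,\sqrt B)$ exactly when
\begin{align}\label{eq:lmi}
\begin{bmatrix}\nu\delta^2-1&1/2\\1/2&-\nu\end{bmatrix}\prec0 .
\end{align}
This LMI is feasible if and only if $\delta<1$, and it does not involve $n$, $\alpha$, $m$, or $L$. For $\delta^2=\frac12$ and $\nu=1$ the matrix is $\preceq-\frac16I$. Hence
\begin{align}\label{eq:margin}
\tfrac12Y-\sqrt{BY}+B\ge\tfrac16(Y+B).
\end{align}

\section{Rate bounds with explicit constants}\label{sec:explicit}

For the two methods in this section, Lemma~\ref{lem:exchange} suffices and no filter is needed. Auxiliary symbols are local to each subsection.

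\subsection{SDCA with random permutations}

Let $h(x)=\frac m2\norm{x}^2$, and let $f_i^*$ be the convex conjugate of $f_i$. The dual objective and the associated primal point are
\[
D(y)=-\frac1n\sum_{i=1}^nf_i^*(y_i)-\frac m2\norm{x(y)}^2,\qquad x(y)=-\frac{\bar y}m .
\]
SDCA starts from a table $y^0$ with $D(y^0)>-\infty$. At step $t$ it maximizes $D$ over the block $y_{i_t}$. For linear prediction losses under reshuffling, this is the method SDCA-Perm of~\cite{sdca}. Let $y^k$ be the table at the start of pass $k$, and let $x_t$ be the primal point before step $t$.

\begin{theorem}\label{thm:sdca}
Under random reshuffling, the gap $\mathcal G_k=F_\star-\ee D(y^k)$ is nonincreasing and satisfies
\[
\frac m2\ee\norm{x^k-x_\star}^2\le\mathcal G_k,\qquad
\mathcal G_{k+2}\le\Bigl(1-\frac{n}{80(n+\kappa)}\Bigr)\mathcal G_k .
\]
\end{theorem}
\begin{proof}
Let $\alpha=1/(mn)$ and $\beta=1+\alpha L=1+\kappa/n$. In pass $k$, define the predetermined functions
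\[
\gamma_i(x)=f_i(x)+f_i^*(y_i^k)-\ip{x}{y_i^k},\qquad
\psi_i(x)=\min_{x'}\Bigl\{\gamma_i(x')+\frac1{2\alpha}\norm{x-x'}^2\Bigr\}.
\]
Both are convex and nonnegative, and $\psi_i$ is $(1/\alpha)$-smooth. Since $\norm{\nabla\gamma_i}^2\le2L\gamma_i$, \eqref{eq:smooth} gives $\sqrt{\gamma_i(x)}\le\sqrt{\gamma_i(x')}+\sqrt{L/2}\,\norm{x-x'}$. The Cauchy--Schwarz inequality then gives $\psi_i\le\gamma_i\le\beta\psi_i$. The mean of the $\gamma_i$ is
\begin{align}\label{eq:gapid}
\bar\gamma(x)=F(x)-D(y^k)-\tfrac m2\norm{x-x^k}^2 .
\end{align}
This identity holds for any table. Evaluating it at $x_\star$ shows that
\begin{align}\label{eq:dualdist}
\tfrac m2\norm{x(y)-x_\star}^2\le F_\star-D(y)\qquad\text{for every }y .
\end{align}

Replacing $y_i^k$ by $y_i^k+q$ at step $t$ increases $nD$ by $\ip{x_t}{q}-\gamma_i^*(q)-\frac\alpha2\norm q^2$. By conjugacy, the maximum of this expression is $\psi_i(x_t)$, attained at $q=\nabla\psi_i(x_t)$. Therefore
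\[
x_{t+1}=x_t-\alpha\nabla\psi_{i_t}(x_t),\qquad
I_k:=\mathcal G_k-\mathcal G_{k+1}=\frac1n\sum_{t=0}^{n-1}a_t,\qquad a_t:=\ee\psi_{i_t}(x_t)\ge0 .
\]
We need two estimates. First, for $s<t$, nonexpansiveness gives
\[
\ee\norm{x_t-x_t^{st}}^2\le4\alpha^2\,\ee\norm{\nabla\psi_{i_s}(x_s)}^2\le8\alpha a_s .
\]
Smoothness gives $\psi_i(x')\le2\psi_i(x)+\norm{x'-x}^2/\alpha$. By Lemma~\ref{lem:exchange},
\begin{align}\label{eq:sdca1}
\ee\bar\gamma(x_t)\le\beta\,\ee\bar\psi(x_t)\le\beta(2a_t+8I_k).
\end{align}
Second, convexity and $\alpha\norm{\nabla\psi_i}^2\le2\psi_i$ show that for every $z$,
\begin{align}\label{eq:sdca2}
\norm{x_{j+1}-z}^2\le\norm{x_j-z}^2+2\alpha\psi_{i_j}(z).
\end{align}

In pass $k$, choose $t$ with $a_t\le I_k$ and set $z=x_t$. For $j\ge t$ we have $\ee\psi_{i_j}(z)=a_t$, so \eqref{eq:sdca2} gives $m\,\ee\norm{x^{k+1}-z}^2\le2I_k$. Since $D$ never decreases, \eqref{eq:dualdist} gives $\frac m2\ee\norm{z-x^k}^2\le4\mathcal G_k$. By~\eqref{eq:gapid} and~\eqref{eq:sdca1},
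\[
\ee[F(z)-D(y^k)]\le10\beta I_k+4\mathcal G_k .
\]

Now consider pass $k+1$, in which $z$ is predetermined. By~\eqref{eq:gapid}, the new function $\bar\gamma$ satisfies $\bar\gamma(z)\le F(z)-D(y^k)$. Choose $t\le n/16$ in this pass with $a_t\le16I_{k+1}$. By~\eqref{eq:sdca2},
\begin{align*}
\tfrac m2\ee\norm{x_t-x^{k+1}}^2
&\le m\,\ee\norm{x_t-z}^2+m\,\ee\norm{x^{k+1}-z}^2\\
&\le2m\,\ee\norm{x^{k+1}-z}^2+\tfrac{2t}n\ee\bar\gamma(z)
\le4I_k+\tfrac54\beta I_k+\tfrac12\mathcal G_k .
\end{align*}
A final use of~\eqref{eq:gapid} and~\eqref{eq:sdca1} yields
\[
\mathcal G_k-I_k=\mathcal G_{k+1}\le\ee[F(x_t)-D(y^{k+1})]
\le40\beta I_{k+1}+4I_k+\tfrac54\beta I_k+\tfrac12\mathcal G_k .
\]
Hence $\mathcal G_k\le80\beta(I_k+I_{k+1})=80\beta(\mathcal G_k-\mathcal G_{k+2})$.
\end{proof}

\subsection{An accelerated method}

Now let $h$ be general. We use the inner iteration of MiG~\cite{mig}, a simplification of Katyusha~\cite{katyusha}. A pass receives a snapshot $\tilde x\in\operatorname{dom}h$, a point $z_0$, and parameters $\theta\in(0,1)$ and $\alpha>0$. It computes
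\begin{equation}\label{eq:acc}
\begin{aligned}
x_t&=(1-\theta)\tilde x+\theta z_t, &\qquad e_t&=\nabla f_{i_t}(x_t)-\nabla f_{i_t}(\tilde x),\\
u_t&=e_t+\nabla g(\tilde x), & z_{t+1}&=\prox_{(\alpha/\theta)h}\bigl(z_t-\tfrac\alpha\theta u_t\bigr).
\end{aligned}
\end{equation}
The next pass receives the snapshot $\tilde x^+=\frac1n\sum_{t=1}^nx_t$ and the point $z_n$. In the IID analysis, a negative term $-(1-\theta)\norm{e_t}^2/(2L)$ cancels the variance~\cite{katyusha}. We show that it can absorb the sampling bias as well.

\begin{lemma}\label{lem:acc}
Suppose $\alpha\le(1-\theta)/(12L)$. Under random reshuffling, conditionally on the earlier passes,
\begin{align}\label{eq:accpass}
\ee F(\tilde x^+)-F_\star\le(1-\theta)\bigl(F(\tilde x)-F_\star\bigr)
+\frac{\theta^2}{2n\alpha}\bigl(\norm{z_0-x_\star}^2-\ee\norm{z_n-x_\star}^2\bigr).
\end{align}
\end{lemma}
\begin{proof}
Let $\psi_i(x)=f_i(x)-\ip{\nabla f_i(\tilde x)-\nabla g(\tilde x)}{x}$, so that $\bar\psi=g$ and $u_t=\nabla\psi_{i_t}(x_t)$. Let $\rho_t=(\ee\norm{e_t}^2)^{1/2}$.

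For a fixed index, the map $z_t\mapsto z_{t+1}$ is nonexpansive. Indeed, it is a proximal gradient step of length $\alpha/\theta$ for a convex $\theta L$-smooth function. If two runs use different indices at step $j$, the distance between their $x$-iterates grows by at most $\alpha$ times the distance between their values of $e_j$. An exchange affects the indices only at steps $s$ and $t$. Therefore, for all $s$ and $t$,
\begin{align}\label{eq:accstab}
\bigl(\ee\norm{x_{t+1}^{st}-x_{t+1}}^2\bigr)^{1/2}\le2\alpha(\rho_s+\rho_t).
\end{align}

Let $\ell_t(x)=\psi_{i_t}(x_t)+\ip{u_t}{x-x_t}$ and $x'=x_{t+1}^{st}$. By smoothness,
\[
\psi_{i_t}(x')\le\ell_t(x_{t+1})+L\norm{x_{t+1}-x_t}^2+\ip{u_t}{x'-x_{t+1}}+L\norm{x'-x_{t+1}}^2 .
\]
The vectors $x'$ and $x_{t+1}$ have the same law, so $\ee\ip{u_t}{x'-x_{t+1}}=\ee\ip{e_t}{x'-x_{t+1}}$. Average over $s$ and sum over $t$. Lemma~\ref{lem:exchange}, \eqref{eq:accstab}, and $(\sum_t\rho_t)^2\le n\sum_t\rho_t^2$ give
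\begin{align}\label{eq:accqc}
\sum_t\ee g(x_{t+1})\le\sum_t\ee\bigl[\ell_t(x_{t+1})+L\norm{x_{t+1}-x_t}^2\bigr]+(4\alpha+16\alpha^2L)\sum_t\rho_t^2 .
\end{align}

Since $\ell_t$ is affine, \eqref{eq:smooth} gives
\begin{align*}
\ell_t(x_{t+1})&=(1-\theta)\ell_t(\tilde x)+\theta\ell_t(x_\star)+\theta\ip{u_t}{z_{t+1}-x_\star}\\
&\le(1-\theta)\Bigl(\psi_{i_t}(\tilde x)-\frac{\norm{e_t}^2}{2L}\Bigr)+\theta\psi_{i_t}(x_\star)+\theta\ip{u_t}{z_{t+1}-x_\star}.
\end{align*}
Here $\ee\psi_{i_t}(\tilde x)=g(\tilde x)$ and $\ee\psi_{i_t}(x_\star)=g(x_\star)$. The optimality condition of the proximal step gives
\[
\ip{u_t}{z_{t+1}-x_\star}+h(z_{t+1})-h(x_\star)\le\frac\theta{2\alpha}\bigl(\norm{z_t-x_\star}^2-\norm{z_{t+1}-x_\star}^2-\norm{z_{t+1}-z_t}^2\bigr).
\]
Substitute these bounds into~\eqref{eq:accqc} and add $h(x_{t+1})\le(1-\theta)h(\tilde x)+\theta h(z_{t+1})$. The coefficient of $\norm{z_{t+1}-z_t}^2$ is $\theta^2(L-\frac1{2\alpha})\le0$. The coefficient of $\rho_t^2$ is at most $\frac{1-\theta}L(\frac13+\frac19-\frac12)<0$. Drop these terms, divide by $n$, and use the convexity of $F$.
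\end{proof}

\begin{theorem}\label{thm:acc}
Run~\eqref{eq:acc} with random reshuffling from $\tilde x^0=z_0=x^0\in\operatorname{dom}h$. Let $\tilde x^k$ be the snapshot after $k$ passes, and let $\Delta_k=\ee F(\tilde x^k)-F_\star$.
\begin{enumerate}
\item With $\alpha=1/(24L)$ and $\theta_k=2/(k+4)$, for all $K\ge1$,
\[
\Delta_K\le\frac{8\Delta_0+48L\norm{x^0-x_\star}^2/n}{(K+3)^2}.
\]
\item Assume~\eqref{eq:qg}, and restart this scheme from its snapshot every $\lceil4\sqrt{1+12\kappa/n}\,\rceil$ passes. For $\epsilon\le\Delta_0/2$, the expected error is at most $\epsilon$ after $O((n+\sqrt{n\kappa})\log(\Delta_0/\epsilon))$ individual gradients and proximal steps.
\item Assume~\eqref{eq:qg} and $n>12\kappa$. One pass with $\theta=1-\sqrt{12\kappa/n}$ and $\alpha=(1-\theta)/(12L)$ gives $\Delta_1\le7\sqrt{\kappa/n}\,\Delta_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Item 1, divide~\eqref{eq:accpass} by $\theta_k^2$ and sum over $k$. The sum telescopes because $(1-\theta_k)/\theta_k^2\le1/\theta_{k-1}^2$, and we have $(1-\theta_0)/\theta_0^2=2$.

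Under~\eqref{eq:qg} we have $\norm{x^0-x_\star}^2\le2\Delta_0/m$. Item 1 then gives $\Delta_K\le(8+96\kappa/n)\Delta_0/(K+3)^2$, so every restart halves the expected error. This proves Item 2. For Item 3, \eqref{eq:accpass} gives
\[
\Delta_1\le\Bigl(1-\theta+\frac{12\kappa}{n(1-\theta)}\Bigr)\Delta_0=2\sqrt{12\kappa/n}\,\Delta_0.\qedhere
\]
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Connections to the IID theory}

Corollary~\ref{cor:main} and Theorem~\ref{thm:sdca} match the IID rates of~\cite{saga,miso,svrg,sdca} up to absolute constants. For $\kappa$ of order $n$, a constant number of passes reduces the error bound by a constant factor. The earlier bounds require of order $n$ passes for this, and of order $n^2$ passes in the case of SAGA.

When $\kappa$ exceeds a constant multiple of $n$ and $\epsilon$ is small, every randomized incremental method needs $\Omega(\sqrt{n\kappa}\log(1/\epsilon))$ individual gradients in high dimension, however it chooses its indices~\cite{ws}. Item 2 of Theorem~\ref{thm:acc} is therefore optimal in this regime. When $n\ge200\kappa$, repeating Item 3 costs $O(n+n\log(\Delta_0/\epsilon)/\log(n/\kappa))$ individual gradients. This matches the IID bound of~\cite{hannah}.

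\subsection{Scope of the results}

We have not computed the constant $\eta$ in Theorem~\ref{thm:main}. The value produced by the proof is far below the constant $1/3$ known for IID SAGA. The theorem does not include a proximal term. For SVRG it uses the mean of a pass as the snapshot, whereas~\cite{malinovsky} uses the last iterate. All our results require convex $f_i$ and a new permutation in every pass. They say nothing about a single permutation that is reused.

\section*{Appendix}
\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first normalize the problem. Translate so that $x_\star=0$, and replace $f_i(x)$ by $f_i(x)-f_i(0)-\ip{\nabla f_i(0)}{x}$. At the same time, subtract the original $\nabla f_i(0)$ from $y_i$ and add $T$ times that vector to $w_i$. These vectors sum to zero, so $x_t$, $u_t$, $b_t$, and $\sigma_k$ are unaffected. We may thus assume that $f_i\ge0=f_i(0)$, which gives $\frac1n\sum_i\norm{\nabla f_i}^2\le2Lg$.

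Assume $\alpha L\le1/120$ and fix a pass $k$. Write
\[
G=G_k,\qquad Z_k=n\alpha^2\sigma_k^2,\qquad N=\alpha L\,TG+Z_k .
\]
Let $\tau\in(0,1]$ be a parameter, and take $r=\tau^{-2}$ in~\eqref{eq:filter}. In Steps 1--3, the constants $C$ do not depend on $\tau$.

\paragraph{Step 1: Second moments.}
We show that
\begin{align}\label{eq:moments}
n\alpha^2\pn{u}^2+\sum_{t=0}^{n-1}\ee\norm{x_{t+1}-x_t}^2\le CN,\qquad
Z_{k+1}\le\tfrac78Z_k+12\alpha L\,TG .
\end{align}
Let $\Phi=\frac1n\sum_t\ee\norm{\nabla f_{i_t}(x_t)}^2$. In all cases $\frac1n\sum_i\ee\norm{c_i}^2\le\sigma_k^2$, so $\pn{u}^2\le2\Phi+2\sigma_k^2$. We also have
\[
\norm{\nabla f_{i_t}(x_t)}^2\le2\norm{\nabla f_{i_t}(x_t^{st})}^2+2L^2\norm{x_t-x_t^{st}}^2 .
\]
Apply Lemma~\ref{lem:exchange} to $\psi_i=\norm{\nabla f_i}^2$ and use~\eqref{eq:stab}. This gives $\Phi\le4LG+1024\alpha^2L^2(\Phi+\sigma_k^2)$. Since $1024\alpha^2L^2\le1/13$,
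\begin{align}\label{eq:Phi}
\Phi\le8LG+\tfrac1{12}\sigma_k^2 .
\end{align}
In Case I, $b_t=-\alpha\sum_{s<t}(\nabla f_{i_s}(x_s)-y_{i_s})$, with $y_i$ taken at the start of the pass. In Case II, $b_{t+1}=(1+\frac1n)b_t-\alpha u_t$. In Case III, $b_t=0$. In each case $\ee\norm{b_t}^2\le CT^2(\Phi+\sigma_k^2)$. Together with~\eqref{eq:form} and~\eqref{eq:Phi}, this proves the first part of~\eqref{eq:moments}.

For the second part, Case I has $\sigma_{k+1}^2=\Phi$. Case III has $\sigma_{k+1}^2\le2LG$ by the convexity of $g$. In Case II, let $\Sigma_t=\sum_i\norm{w_i-x_t}^2$ for the table before step $t$, so that $\sigma_k^2=\ee\Sigma_0/(nT^2)$. With $w_i$ taken at the start of the pass, put
\[
Q_1=\sum_t\norm{w_{i_t}-x_t}^2,\qquad Q_2=T^2\sum_t\norm{\nabla f_{i_t}(x_t)}^2 .
\]
The mean minimizes the sum of squared distances, so
\[
\Sigma_{t+1}\le\Sigma_t-\norm{w_{i_t}-x_t}^2+T^2\norm{\nabla f_{i_t}(x_t)}^2 .
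\]
Hence $\Sigma_n\le\Sigma_0-Q_1+Q_2$. From $n(x_{t+1}-x_t)=x_t-w_{i_t}-T\nabla f_{i_t}(x_t)$ we get $\norm{x_t-x_0}^2\le\frac{2t}{n^2}(Q_1+Q_2)$. Therefore
\[
\Sigma_0\le2Q_1+2\sum_{t=0}^{n-1}\norm{x_t-x_0}^2\le4Q_1+2Q_2 .
\]
It follows that $\Sigma_n\le\frac34\Sigma_0+\frac32Q_2$, and so $\sigma_{k+1}^2\le\frac34\sigma_k^2+\frac32\Phi$. In all three cases, \eqref{eq:Phi} gives $\sigma_{k+1}^2\le\frac78\sigma_k^2+12LG$, as required.

\paragraph{Step 2: Dissipation along the filtered trajectory.}
Let $\Gamma_t=\ee g(z_t)$ and define
\[
H_k=T\Gamma_{-1},\qquad J_k=\ee\norm{\xi_0}^2,\qquad S_k=\chi\,\ee\norm{\phi_0}^2 .
\]
The values for pass $k+1$ are $T\Gamma_{n-1}$, $\ee\norm{\xi_n}^2$, and $\chi\ee\norm{\phi_n}^2$. Recall that $Y=\pn{v}^2$ and $B=\pn{\phi-\phi_0}^2$, and put
\[
P=\chi\pn{\phi}^2,\qquad\hat J=(J_k+J_{k+1})/\tau,\qquad\Omega=Y+B+P+\hat J .
\]
By~\eqref{eq:filter}, $\frac1n\sum_{t=1}^n\ee\norm{\xi_t}^2=Y/r^2$. Hence $\pn{\xi}^2\le\tau^4Y+J_k\le\tau\Omega$. With~\eqref{eq:bsplit}, this gives
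\begin{align}\label{eq:small}
\pn{\xi-\xi_0}\le2\sqrt{\tau\Omega},\qquad
\pn{b}\le\sqrt B+2\sqrt{\tau\Omega},\qquad
\pn{v-\chi\xi}^2\le Y+3\sqrt\tau\,\Omega .
\end{align}

We have $\xi_t+(x_{t+1}-x_t)=(1+\frac rn)\xi_{t+1}$. Squaring this identity and using~\eqref{eq:form}, we obtain
\begin{align}\label{eq:fast1}
-\alpha\ip{u_t}{\xi_t}\ge\tfrac12\bigl(\norm{\xi_{t+1}}^2-\norm{\xi_t}^2\bigr)+\tfrac rn\norm{\xi_{t+1}}^2-\tfrac12\norm{x_{t+1}-x_t}^2-\tfrac1n\ip{b_t}{\xi_t}.
\end{align}
The convexity of $g$ and~\eqref{eq:filter} give
\begin{align}\label{eq:zf}
\ee g(x_t)-\Gamma_t\ge\tfrac nr(\Gamma_t-\Gamma_{t-1}).
\end{align}
So \eqref{eq:sqc} with $a=z_t$ yields
\begin{align}\label{eq:fast2}
-\alpha\,\ee\ip{u_t}{\xi_t}\le-\tfrac Tr(\Gamma_t-\Gamma_{t-1})+C\alpha^2\bigl(\ee\norm{u_t}^2+\pn{u}^2\bigr).
\end{align}
Combine~\eqref{eq:fast1} and~\eqref{eq:fast2}, multiply by $r\lambda_t$ with $\lambda_t=1+\tau t/n$, and sum over $0\le t<n$. The weights increase so that we gain control of $\xi$ at the ends of the pass. Using $b_0=0$, the Cauchy--Schwarz inequality, and~\eqref{eq:moments}, we get
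\begin{align}\label{eq:fast3}
T\sum_t\lambda_t(\Gamma_t-\Gamma_{t-1})+\frac r2\sum_t\lambda_t\,\ee\bigl(\norm{\xi_{t+1}}^2-\norm{\xi_t}^2\bigr)+Y-(1+\tau)\pn{b}\sqrt Y\le CrN .
\end{align}

We evaluate the two sums by parts. Averaging~\eqref{eq:zf} gives $\frac1n\sum_{t=0}^{n-1}\Gamma_t\le G-\frac1r(\Gamma_{n-1}-\Gamma_{-1})$. So the first term of~\eqref{eq:fast3} is
\[
(1+\tau)H_{k+1}-H_k-\frac{\tau T}n\sum_{t=0}^{n-1}\Gamma_t
\;\ge\;(1+\tau^3)(H_{k+1}-H_k)+\tau H_{k+1}-\tau TG .
\]
The second term is
\[
\frac r2\Bigl((1+\tau)J_{k+1}-J_k-\frac{\tau Y}{r^2}\Bigr)
=\frac r2\Bigl(1+\frac\tau2\Bigr)(J_{k+1}-J_k)+\frac14\hat J-\frac{\tau^3}2Y .
\]
Define
\[
W_k=(1+\tau^3)H_k+\tfrac r2(1+\tfrac\tau2)J_k+\tfrac12S_k .
\]
Add one half of~\eqref{eq:iqc} to~\eqref{eq:fast3}. This is the choice $\nu=1$ in~\eqref{eq:lmi}. By~\eqref{eq:small},
\[
W_{k+1}-W_k+\tau H_{k+1}+\bigl(\tfrac12Y-\sqrt{BY}+B\bigr)+\tfrac12P+\tfrac14\hat J\le\tau TG+C\sqrt\tau\,\Omega+CrN .
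\]
By~\eqref{eq:margin}, the last three terms on the left sum to at least $\Omega/6$. Hence there is an absolute constant $\tau_0\in(0,1]$ such that for all $\tau\le\tau_0$,
\begin{align}\label{eq:fast}
W_{k+1}-W_k+\tau H_{k+1}+\tfrac17\Omega\le\tau TG+C\tau^{-2}N .
\end{align}

\paragraph{Step 3: Distance to the minimizer.}
Let $\hat x^k=x^k+\frac{\alpha(n-1)}2\bar y_0$ in Case I, and $\hat x^k=x^k$ otherwise. We claim that
\begin{align}\label{eq:anchor}
\hat x^{k+1}=\hat x^k-\alpha\sum_{t=0}^{n-1}\omega_tu_t
\end{align}
for deterministic nonincreasing weights $\omega_t\in[\frac12,3]$. In Case III, $\omega_t=1$. In Case II, the recursion for $b_t$ in Step 1 gives $\omega_t=(1+\frac1n)^{n-1-t}$. In Case I, we have $\bar y_{t+1}=\bar y_t+\frac1n(u_t-\bar y_0)$. Thus $\bar y_n=\frac1n\sum_tu_t$ and
\[
x_n-x_0=-\alpha\sum_t\Bigl(1+\frac{n-1-t}n\Bigr)u_t+\frac{\alpha(n-1)}2\bar y_0 .
\]
This gives~\eqref{eq:anchor} with $\omega_t=1+\frac{n-1-2t}{2n}$.

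In all cases $\norm{\hat x^k-x^k}\le\frac\chi2\norm{d_0}$, and so
\begin{align}\label{eq:anchor2}
\ee\norm{\hat x^k-x^k}^2\le\tfrac12(S_k+J_k).
\end{align}
Let $\zeta_t=x_t-x_0=(z_t-z_0)+(\xi_t-\xi_0)$, and note that $\ee\norm{z_t-z_0}^2\le Y$ for $0\le t\le n$. The triangle inequality gives $S_k\le2B+2P$. Then \eqref{eq:iqc} and~\eqref{eq:small} give $S_{k+1}\le C\Omega$. We also have $J_k+J_{k+1}\le\Omega$. From these facts, \eqref{eq:small}, and~\eqref{eq:anchor2} for pass $k+1$, we obtain
\begin{align}\label{eq:osc}
\pn{\zeta}^2+\pn{b}^2+\ee\norm{\hat x^{k+1}-x_0}^2\le C\Omega .
\end{align}

By~\eqref{eq:anchor},
\begin{align*}
\norm{\hat x^{k+1}}^2-\norm{\hat x^k}^2
&\le2\ip{x_0}{\hat x^{k+1}-\hat x^k}+\norm{\hat x^{k+1}-x_0}^2\\
&=-2\alpha\sum_t\omega_t\ip{u_t}{x_t}+2\alpha\sum_t\omega_t\ip{u_t}{\zeta_t}+\norm{\hat x^{k+1}-x_0}^2 .
\end{align*}
The first term has expectation at most $-TG+CN$, by~\eqref{eq:sqc} with $a=x_\star$ and~\eqref{eq:moments}. For the second term, \eqref{eq:form} gives
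\[
2\alpha\ip{u_t}{\zeta_t}=\norm{\zeta_t}^2-\norm{\zeta_{t+1}}^2+\norm{x_{t+1}-x_t}^2+\tfrac2n\ip{b_t}{\zeta_t}.
\]
Since $\zeta_0=0$ and the weights are nonincreasing, $\sum_t\omega_t(\norm{\zeta_t}^2-\norm{\zeta_{t+1}}^2)\le0$. Let $R_k=\ee\norm{\hat x^k}^2$. By~\eqref{eq:moments} and~\eqref{eq:osc}, there is an absolute constant $C_1$, independent of $\tau$, such that
\begin{align}\label{eq:slow}
R_{k+1}-R_k+TG\le C_1(\Omega+N).
\end{align}

\paragraph{Step 4: The Lyapunov function.}
Let $\Lambda=7(C_1+1)$ and fix $\tau=\min\{\tau_0,1/(2\Lambda)\}$. From now on $\tau$ is an absolute constant. Adding $\Lambda$ times~\eqref{eq:fast} to~\eqref{eq:slow} gives, for an absolute constant $C_2$,
\[
(R_{k+1}+\Lambda W_{k+1})-(R_k+\Lambda W_k)+\tfrac12TG+\Omega+\Lambda\tau H_{k+1}\le C_2(\alpha L\,TG+Z_k).
\]
Set $V_k=R_k+\Lambda W_k+8(C_2+1)Z_k$, which is nonnegative. Choose $\eta\le1/120$ so that $97(C_2+1)\eta\le\frac14$. For $\alpha L\le\eta$, the second part of~\eqref{eq:moments} yields
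\begin{align}\label{eq:lyap}
V_{k+1}\le V_k-\mathcal D_k,\qquad
\mathcal D_k=\tfrac14TG+\Omega+\Lambda\tau H_{k+1}+Z_k .
\end{align}
In the first pass $\xi_0=0$, so $J_0=0$, $S_0=\chi\norm{d^0}^2$, and $H_0=Tg(x^0)$. With~\eqref{eq:anchor2}, this gives $V_0\le C\mathcal E_0$. Summing~\eqref{eq:lyap} over $k$ proves~\eqref{eq:sublinear}.

Finally, assume~\eqref{eq:qg}, so that $\pn{x}^2\le2G/m$. By~\eqref{eq:osc},
\[
R_{k+1}\le3\,\ee\norm{\hat x^{k+1}-x_0}^2+3\pn{\zeta}^2+3\pn{x}^2\le C\Omega+6G/m .
\]
We also have $W_{k+1}\le C(H_{k+1}+\Omega)$ and $Z_{k+1}\le Z_k+TG$. Therefore $\min\{1,Tm\}\,V_{k+1}\le C\mathcal D_k$. After decreasing $\eta$ if necessary, \eqref{eq:lyap} gives
\[
V_{k+1}\le\bigl(1-\eta\min\{1,Tm\}\bigr)V_k .
\]
By~\eqref{eq:anchor2}, $\ee\norm{x^k}^2\le CV_k$. This proves~\eqref{eq:linear}.\qed

\end{document}
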